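\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{Nonlinear classes in $K_2$ of the Novikov ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

To any finite order in $z$, the Witt vector summand of the Whitehead group of a Novikov ring $A((z))$ is represented by linear matrices $1-zX$, and each such matrix is defined over a commutative ring. We show that both properties fail for $K_2$. For the preprojective algebra $A$ of the quiver with two loops we construct infinitely many classes in $K_2(A[[z]])$ which are independent modulo the closure of the subgroup generated by the $K$-theory of the Cohn localization and of all commutative rings of matrices. In particular the $K$-theory of endomorphisms is not dense in the curves on $K_2$.

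\section*{Introduction}

Let $A$ be an associative ring with 1, let $z$ be a central indeterminate, and let $A((z))=A[[z]][z^{-1}]$ be the Novikov ring. Put
$$W_i(A)~=~\ker\bigl(K_i(A[[z]])\to K_i(A)\bigr)~.$$
The splitting theorem of Pajitnov and Ranicki \cite{PR} writes $K_1(A((z)))$ as the sum of $W_1(A)$ and of groups which already occur in $K_1(A[z,z^{-1}])$. The summand $W_1(A)$ is generated by the Witt vectors $1+a_1z+a_2z^2+\dots$.

Higman linearization is not available for power series, but it survives to every finite order: the image in $K_1(A[z]/z^m)$ of an element of $W_1(A)$ is the torsion of a matrix $1-zX$ with $X\in M_r(A)$. Such a matrix is invertible over the Cohn localization $\Sigma^{-1}A[z]$, where $\Sigma$ is the set of square matrices over $A[z]$ with invertible constant term. Thus the class group of endomorphisms has dense image in the Witt vectors; see Almkvist \cite{Al}, Sheiham \cite{Sh} and Dotto, Krause, Nikolaus and Patchkoria \cite{DKNP} for this circle of ideas.

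The higher analogues of the Witt vectors are the groups of curves
$$\widehat W_i(A)~=~\varprojlim_m\,\ker\bigl(K_i(A[z]/z^m)\to K_i(A)\bigr)$$
of Bloch \cite{Bl}, which are related to topological restriction homology by McCandless \cite{Mc}. We give them the inverse limit topology. For commutative $A$ the situation in degree two is as in degree one: the groups in the limit are generated by Dennis--Stein symbols \cite{Ke}, and these lift to $\Sigma^{-1}A[z]$. We prove that this is false for noncommutative rings.

Call an element of $K_2(A[[z]])$ or $K_2(A((z)))$ {\it linear} if it comes from $K_2(\Sigma^{-1}A[z])$. For any ring $B$ call an element of $K_2(B)$ {\it commutative} if it is a sum of elements $f_*(c)$, with $f:C\to M_r(B)$ a morphism from a commutative ring and $c\in K_2(C)$. All Steinberg and Dennis--Stein symbols of commuting matrices are commutative classes.

\begin{main}
Let $k$ be a field of characteristic zero, and let
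$$A~=~k\langle x_1,x_2,y_1,y_2\rangle\big/\bigl([x_1,y_1]+[x_2,y_2]\bigr)~.$$
There are classes $w_1,w_2,\dots\in W_2(A)$ such that every finite sum
$$w~=~m_jw_j+m_{j+1}w_{j+1}+\dots\qquad(m_i\in\ZZ,~m_j\neq0)$$
has the following properties.
\begin{enumerate}
\item No sum of a linear and a commutative class of $K_2(A[[z]])$ has the same image as $w$ in $K_2(A[z]/z^{2j+1})$.
\item The image of $w$ in $K_2(A((z)))$ is not the sum of a linear and a commutative class.
\end{enumerate}
\end{main}

Let $\End(A)$ be the exact category of endomorphisms of f.g. (= finitely generated) projective $A$-modules. The characteristic polynomial extends to a morphism $K_1(\End(A))\to\widehat W_2(A)$, recalled in Section \ref{s:end}.

\begin{cor}
For this algebra the quotient of $\widehat W_2(A)$ by the closure of the image of $K_1(\End(A))$ has infinite rank. The image of $K_1(\End(D))\to\widehat W_2(D)$ also fails to be dense for a skew field $D$.
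\end{cor}

These results fall short of a computation of $W_2(A)$. The main problem is whether the rigidity theorem of Gabber \cite{Ga} (see also \cite{CMM}) holds for $A[[z]]$ when $A$ is noncommutative, and first of all whether $W_2(A)$ is divisible for every $\mathbb Q$-algebra $A$. We do not decide this, and our invariant cannot do so, since it has values in a rational vector space. The Main Theorem shows that the problem cannot be reduced to the commutative case by generating $W_2(A)$ with linear and commutative classes, even topologically.

The invariant is a cup product of two twisted derivations, evaluated at a pair of independent generic representations of large dimension. It is the off-diagonal part of the symplectic form of Goldman \cite{Go}. Derivations into skew fields, and their triviality on commutative subobjects, are familiar from $L^2$-homology; see Connes and Shlyakhtenko \cite{CS}, and the recent work of Ionin, Ivanov, Kuzminskiy and Mikhailov \cite{IIKM} on $H_2$ of completed free groups. The possibility of non-symbolic elements in $K_2$ of a skew field is visible in the presentation of Rehmann \cite{Re}. The point here is that the invariant is continuous in $z$, and constant on linear classes.

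Section \ref{s:trace} defines the invariant. The Main Theorem is proved in Section \ref{s:main}, and the Corollary in Section \ref{s:end}.

\section{Linked pairs and traces}\label{s:trace}

We use the identification $K_2(B)=H_2(E(B))$, with $E(B)\subseteq GL(B)$ the group of elementary matrices. Ring morphisms preserve 1.

\begin{defi}
Let $B$ be a ring and $K$ a commutative ring. A {\it linked pair} on $B$ of size $n$ over $K$ is a quadruple $\lambda=(\sigma,\tau,\partial,\partial')$ of maps $B\to M_n(K)$ such that
$$b\mapsto\begin{pmatrix}\sigma b&\partial b\\0&\tau b\end{pmatrix}~,\qquad
b\mapsto\begin{pmatrix}\tau b&\partial' b\\0&\sigma b\end{pmatrix}$$
are ring morphisms. We say that $\partial$ is {\it inner} if there is $Y\in M_n(K)$ with $\partial b=\sigma(b)Y-Y\tau(b)$ for all $b$.
\end{defi}

Applied to the entries of matrices, $\lambda$ gives a linked pair of size $rn$ on $M_r(B)$. The functions
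$$u(g)~=~\partial g\,\tau(g)^{-1}~,\qquad u'(g)~=~\partial' g\,\sigma(g)^{-1}$$
are 1-cocycles on $GL_r(B)$ for the actions $Y\mapsto\sigma(g)Y\tau(g)^{-1}$ and $Y\mapsto\tau(g)Y\sigma(g)^{-1}$ on $M_{rn}(K)$. The trace pairing between these modules is invariant, so the cup product of $u$ and $u'$ is a 2-cocycle with trivial coefficients
$$c_\lambda(g,h)~=~\tr\bigl(\partial g\;\partial' h\;\sigma(gh)^{-1}\bigr)\in K~.$$
It is compatible with stabilization.

\begin{defi}
The {\it trace} of $\lambda$ is the morphism $\Omega_\lambda:K_2(B)\to K$ given by evaluating $c_\lambda$ on $H_2(E(B))$.
\end{defi}

The trace is natural in $B$ and in $K$.

\begin{lemm}\label{l:formal}
Let $\lambda$ be a linked pair on $B$, and $f:C\to M_r(B)$ a ring morphism.\\
{\rm (i)} The morphism $\Omega_\lambda f_*:K_2(C)\to K$ does not change if $f$ is conjugated by an element of $GL_r(B)$.\\
{\rm (ii)} If $f$ is block triangular with diagonal blocks $f_i$, then $\Omega_\lambda f_*=\sum_i\Omega_\lambda(f_i)_*$.\\
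{\rm (iii)} If $\partial$ is inner on $f(C)$, then $\Omega_\lambda f_*=0$.
\end{lemm}
\noindent{\it Proof.} (i) Inner automorphisms of $GL_{rs}(B)$ act trivially on its cohomology.\\
(ii) If $g,h$ are block triangular then so are the three factors in $c_\lambda(g,h)$. Hence $c_\lambda(g,h)$ is the sum of the values on the diagonal blocks.\\
(iii) The cocycle $u$ becomes a coboundary on each $GL_s(C)$, and therefore so does $c_\lambda$.\hfill$\square$

\begin{lemm}\label{l:inner}
Let $F\subseteq K$ be fields of characteristic zero, and let $\lambda$ be an $F$-linear linked pair over $K$ on a commutative $F$-algebra $C$. Then $\partial$ is inner in each of the following cases:\\
{\rm (i)} $C$ is a finite field extension of $F$,\\
{\rm (ii)} for some $t\in C$ the matrices $\sigma(t)$, $\tau(t)$ have no common eigenvalue.
\end{lemm}
\noindent{\it Proof.} (i) Every $F$-linear derivation from a separable $F$-algebra to a bimodule is inner.\\
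(ii) The map $Y\mapsto\sigma(t)Y-Y\tau(t)$ is bijective. After subtracting an inner derivation we may therefore assume $\partial t=0$. For $b\in C$ we then have
$$\sigma(t)\,\partial b~=~\partial(tb)~=~\partial(bt)~=~\partial b\;\tau(t)~,$$
so that $\partial b=0$.\hfill$\square$

\section{The Main Theorem}\label{s:main}

From now on $k$ and $A$ are as in the Main Theorem, $B=A[[z]]$, and $n$ runs through the powers of 2. In \ref{su:generic} we construct linked pairs on $A$ of every size $n$, and in \ref{su:skew} we extend them to larger and larger subrings of a skew field. Their traces on commutative and linear classes are computed in \ref{su:comm} and \ref{su:linear}. The classes $w_j$ are constructed in \ref{su:surface}.

\subsection{Generic representations}\label{su:generic}

For a pair $x=(x_1,x_2)$ of $n\times n$ matrices consider the linear map
$$\mu_x~:~M_n\times M_n\to M_n~;~(y_1,y_2)\mapsto[x_1,y_1]+[x_2,y_2]~.$$
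Its image is the orthogonal complement of the commutant of $x$ for the trace form. So the kernels of the maps $\mu_x$ form a vector bundle over the nonempty open set of those $x$ whose commutant consists of scalars. Let $X_n\subseteq M_n^4$ be the closure of this bundle. It is a geometrically irreducible $k$-variety of representations of $A$.

Let $K_n$ be the function field of $X_n\times X_n$, and let
$$\sigma_n,\tau_n~:~A\to M_n(K_n)$$
be the generic points of the two factors. A {\it generic pair} of size $n$ is a $k$-linear linked pair on $A$ over $K_n$ of the form $\lambda=(\sigma_n,\tau_n,\partial,\partial')$. For such a pair put
$$\omega(\lambda)~=~\sum_{i=1}^2\tr\bigl(\partial x_i\,\partial'y_i-\partial y_i\,\partial'x_i\bigr)\in K_n~.$$

\begin{prop}\label{p:generic}
{\rm (i)} The generic point $A\to M_n(k(X_n))$ has its image in a division subalgebra $\Delta_n\subseteq M_n(k(X_n))$.\\
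{\rm (ii)} The two triangular representations of a generic pair of size $n$ are points of $X_{2n}$. In particular so is $\sigma_n\oplus\tau_n$.\\
{\rm (iii)} For every $n$ there is a generic pair $\lambda$ of size $n$ with $\omega(\lambda)\neq0$.
\end{prop}
\noindent{\it Proof.} (i) Let $k(x)$ be the field generated by the entries of two generic matrices $x_1,x_2$. By Amitsur's theorem \cite[\S3.2]{Ro} these matrices lie in a division algebra $U\subseteq M_n(k(x))$ with centre $Z\subseteq k(x)$, such that $U\otimes_Zk(x)=M_n(k(x))$. Let $e_1,\dots,e_s$ be a $Z$-basis of the kernel of $\mu_x$ on $U\times U$. It is also a $k(x)$-basis of the kernel of $\mu_x$ on matrices. Thus $k(X_n)=k(x)(t_1,\dots,t_s)$, and the generic point is $(x,\sum t_ie_i)$. It lies in the division algebra $\Delta_n=U\otimes_ZZ(t_1,\dots,t_s)$.

(ii) Write $\sigma,\tau$ for $\sigma_n,\tau_n$. A derivation $\partial$ is the same as a choice of four matrices $\partial x_i,\partial y_i$ with
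$$\sum_i\bigl(\sigma(x_i)\,\partial y_i-\partial y_i\,\tau(x_i)\bigr)~=~\sum_i\bigl(\sigma(y_i)\,\partial x_i-\partial x_i\,\tau(y_i)\bigr)~.\eqno{(*)}$$
The restrictions of $\sigma$ and $\tau$ to $k\langle x_1,x_2\rangle$ are absolutely simple, and they are not isomorphic since $\tr\sigma(x_1)\neq\tr\tau(x_1)$. The left side of $(*)$ is a linear function of $(\partial y_1,\partial y_2)$ whose cokernel is dual to the space of intertwiners between these restrictions. It is therefore onto, and $(\partial x_1,\partial x_2)$ can be prescribed arbitrarily.

The pairs $(\partial x_1,\partial x_2)$ form a space of dimension $2n^2$, and the inner ones a subspace of dimension $n^2$. So for $\partial$ outside a proper subspace the triangular representation restricts to a non-split extension of $k\langle x_1,x_2\rangle$-modules. The commutant of this extension consists of scalars, and hence the representation is a point of $X_{2n}$. As $X_{2n}$ is closed, the same holds for every $\partial$. The argument for $\partial'$ is symmetric.

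(iii) By counting dimensions in the analogue of $(*)$ there is $\partial'\neq0$ with $\partial'x_1=\partial'x_2=0$. Then $\omega(\lambda)=\sum_i\tr(\partial x_i\,\partial'y_i)$, and we have just seen that the matrices $\partial x_i$ are arbitrary.\hfill$\square$

\subsection{A skew field}\label{su:skew}

A representation $\phi:A\to M_n(K)$ extends coefficientwise to $\phi:B\to M_n(K[[z]])$. In the same way a generic pair extends to a linked pair on $B$ over $K_n[[z]]$, for which we keep the same notation.

For a matrix $P$ over $B$ let $\rk_nP$ be its rank over the skew field $\Delta_n((z))$. The rank of $\sigma_n(P)$ over $K_n((z))$ is then $n\rk_nP$. The minors of $\phi(P)$ are power series whose coefficients are polynomial functions of $\phi$, so
$$\operatorname{rank}\phi(P)~\leq~n\rk_nP\qquad\text{for every point $\phi$ of $X_n$}~.\eqno{(**)}$$
Applying this to $\sigma_n\oplus\tau_n$ gives $\rk_nP\leq\rk_{2n}P$. The integers $\rk_nP$ are thus eventually constant.

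Let $L^*$ be the ultraproduct of the skew fields $\Delta_n((z))$ along a non-principal ultrafilter. The rank of $P$ over $L^*$ is the eventual value of $\rk_nP$. Let $\Phi_n$ be the set of square matrices over $B$ which are invertible over $\Delta_n((z))$. These sets increase with $n$, and their union consists of the matrices invertible over $L^*$. Define
$$L_n~=~\operatorname{im}\bigl(\Phi_n^{-1}B\to L^*\bigr)~,\qquad L~=~\bigcup_nL_n~.$$
Each $L_n$ contains $k((z))$ in its centre, and receives a morphism from $A((z))$.

Every matrix $a$ over $\Phi_n^{-1}B$ has the form $uP^{-1}v$, with $P\in\Phi_n$ and $u,v$ matrices over $B$ (Cohn \cite[Chapter 7]{Co}). Write
$$\widetilde P~=~\begin{pmatrix}P&v\\u&0\end{pmatrix}~.$$
Over any ring in which $P$ is invertible, $\widetilde P$ is equivalent to $P\oplus(-a)$; and if $\widetilde P$ is invertible as well then $-a^{-1}$ is a block of $\widetilde P^{-1}$. Applied to the nonzero elements of $L$ this shows that $L$ is a skew field.

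\begin{prop}\label{p:extend}
{\rm (i)} A generic pair of size $n$ extends to a $k((z))$-linear linked pair on $L_n$ over $K_n((z))$.\\
{\rm (ii)} A square matrix $a$ over $L_n$ is invertible over $L_n$ if and only if $\sigma_n(a)$ is invertible.\\
{\rm (iii)} Let $t\in M_r(L)$ be such that $q(t)$ is invertible for every nonzero polynomial $q$ over $k((z))$. Then $\sigma_n(t)$ and $\tau_n(t)$ have no common eigenvalue for all large $n$.
\end{prop}
\noindent{\it Proof.} (i) Let $T:B\to M_{2n}(K_n((z)))$ be one of the two triangular representations. Its diagonal blocks invert $\Phi_n$, so it extends to $\Phi_n^{-1}B$. Let $a=uP^{-1}v$ be an element which is zero in $L^*$, with $P$ of size $s$. Then $\widetilde P$ has rank $s$ over $L^*$, and so $\rk_{2n}\widetilde P\leq s$. By Proposition \ref{p:generic} (ii) and $(**)$ the rank of $T(\widetilde P)$ is at most $2ns$. This is already the rank of $T(P)$, so $T(a)=0$. Hence $T$ factors through $L_n$.

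(ii) If $\sigma_n(a)$ is invertible then $\widetilde P\in\Phi_n$, so $a$ is invertible over $L_n$. The converse is clear.

(iii) Choose $n_0$ with $t\in M_r(L_{n_0})$. For $n\geq n_0$ let $Q_n$ be the finite set of monic irreducible polynomials $q$ over $k((z))$ such that $\sigma_n(q(t))$ is singular. By (ii) it is the set of those $q$ for which $q(t)$ is not invertible over $L_n$. So the sets $Q_n$ decrease, and by hypothesis their intersection is empty. Thus $Q_n$ is empty for large $n$, that is, no eigenvalue of $\sigma_n(t)$ is algebraic over $k((z))$.

Let $F,F'\subset K_n$ be the function fields of the two factors of $X_n\times X_n$. An eigenvalue of $\sigma_n(t)$ is a Puiseux series with coefficients in a finite extension of $F$, and similarly for $\tau_n(t)$ and $F'$. The fields $F,F'$ are finitely generated and algebraically independent over $k$. The coefficients of a common eigenvalue would therefore lie in a finite extension of $k$, and the eigenvalue would be algebraic over $k((z))$.\hfill$\square$

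\medskip
The group $K_2(L)$ is the direct limit of the groups $K_2(L_n)$. Two representatives of a class $c\in K_2(L)$ become equal in $K_2(L_n)$ for large $n$, so the following makes sense.

\begin{defi}
A class $c\in K_2(L)$ is {\it null} if $\Omega_\lambda(c)=0$ for all generic pairs $\lambda$ of all sufficiently large sizes $n$. It is {\it constant} if $\Omega_\lambda(c)\in K_n\subset K_n((z))$ for all generic pairs of all sufficiently large sizes $n$.
\end{defi}

Both kinds of classes form subgroups of $K_2(L)$.

\subsection{Commutative classes}\label{su:comm}

\begin{prop}\label{p:comm}
Every commutative class in $K_2(L)$ is null.
\end{prop}
\noindent{\it Proof.} Consider $f_*(c)$, with $f:C\to M_r(L)$ and $c\in K_2(C)$. Since $K_2$ commutes with direct limits we may assume that $C$ is a f.g. commutative $k((z))$-subalgebra of $M_r(L)$. Choose a maximal chain of $C$-stable subspaces in the right $L$-vector space $L^r$. In an adapted basis $f$ is block triangular. For large $n$ both $f$ and the change of basis are defined over $L_n$. By Lemma \ref{l:formal} (i), (ii) it is enough to treat the diagonal blocks, so we may assume that $L^r$ has no proper nonzero $C$-stable subspace.

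The kernel of an element of $C$ is $C$-stable, so every nonzero element of $C$ is now an invertible matrix. In particular $C$ is a domain. If $C$ is algebraic over $k((z))$ it is a finite field extension, and Lemma \ref{l:inner} (i) applies. Otherwise $C$ contains a transcendental element $t$. By Proposition \ref{p:extend} (iii) we can then apply Lemma \ref{l:inner} (ii), for all large $n$. In both cases $\partial$ is inner on $C$, and $\Omega_\lambda f_*(c)=0$ by Lemma \ref{l:formal} (iii).\hfill$\square$

\subsection{Linear classes}\label{su:linear}

We need a consequence of Quillen's theorems which holds for any skew field. Write $D(z)$ for the skew field of fractions of $D[z]$.

\begin{lemm}\label{l:rational}
For every skew field $D$ the group $K_2(D(z))$ is generated by the image of $K_2(D)$ and the commutative classes.
\end{lemm}
\noindent{\it Proof.} The ring $D[z]$ is a left and right principal ideal domain. Let $\mathbb T$ be the category of f.g. torsion right $D[z]$-modules. The localization, resolution and homotopy invariance theorems of \cite{Qu} give an exact sequence
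$$K_2(D)\longrightarrow K_2(D(z))\stackrel{\delta}{\longrightarrow}K_1(\mathbb T)~.$$
By d\'evissage $K_1(\mathbb T)$ is the direct sum of the groups $K_1(\End S)$, with $S$ running through the simple objects. Each $\End S$ is a skew field, so $K_1(\mathbb T)$ is generated by the classes $[S,g]$ of automorphisms $g$ of simple objects.

As a $D$-module $S=D^r$, with $z$ acting by a matrix $X\in M_r(D)$ and $g$ by an invertible matrix which commutes with $X$. Moreover $S$ is the cokernel of the injection $z-X:D[z]^r\to D[z]^r$. Let $C=\ZZ[s,u,u^{-1}]$. The assignment $s\mapsto X$, $u\mapsto g$ defines morphisms
$$C[z]\to M_r(D[z])~,\qquad f~:~C[z,(z-s)^{-1}]\to M_r(D(z))~.$$
The boundary of the symbol $\{z-s,u\}\in K_2(C[z,(z-s)^{-1}])$ is, up to sign, the class of the automorphism $u$ of $C[z]/(z-s)$. By the naturality of the localization sequences for perfect complexes \cite[Chapter V]{We},
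$$\delta f_*\{z-s,u\}~=~\pm[S,g]~.$$
Thus the commutative classes map onto $K_1(\mathbb T)$.\hfill$\square$

\medskip
Let $D_n\subseteq L_n$ be the image of the localization of $A$ at those matrices of $\Phi_n$ which have their entries in $A$. The union $D=\bigcup D_n$ is a skew field, by the argument used for $L$. It is contained in the ultraproduct of the algebras $\Delta_n$, so the powers of $z$ are linearly independent over $D$. Hence $D(z)\subseteq L$.

\begin{prop}\label{p:linear}
Every class in the image of $K_2(D(z))\to K_2(L)$ is constant. In particular the image in $K_2(L)$ of every linear class is constant.
\end{prop}
\noindent{\it Proof.} A generic pair of size $n$ maps $D_n$ into $M_n(K_n)$. So the classes coming from $K_2(D)=\varinjlim K_2(D_n)$ are constant. The first statement now follows from Lemma \ref{l:rational} and Proposition \ref{p:comm}.

A matrix over $D(z)$ which is invertible over $L$ is invertible over $D(z)$. Therefore $\Sigma^{-1}A[z]\to B\to L$ has its image in $D(z)$, which gives the second statement.\hfill$\square$

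\subsection{The surface classes}\label{su:surface}

The next lemma is the construction of symplectic expansions of surface groups (Massuyeau \cite{Ma}). We include the short proof.

\begin{lemm}\label{l:expansion}
There are Witt vectors
$$g_i~=~1+zx_i+\dots~,\qquad h_i~=~1+zy_i+\dots\qquad(i=1,2)$$
in $B$ such that $g_1h_1g_1^{-1}h_1^{-1}\,g_2h_2g_2^{-1}h_2^{-1}=1$.
\end{lemm}
\noindent{\it Proof.} Let $\mathfrak g=\bigoplus_{d\geq1}\mathfrak g_d\subset A$ be the graded Lie algebra generated by the elements $x_i,y_i$ of degree 1. The series $\exp(\sum_dz^d\ell_d)$ with $\ell_d\in\mathfrak g_d$ form a group, by the Campbell--Hausdorff formula. Start with $g_i=\exp(zx_i)$ and $h_i=\exp(zy_i)$. By the defining relation of $A$ the product of the two commutators is $1$ modulo $z^3$.

Suppose that the product is $1+z^d\ell$ modulo $z^{d+1}$, with $d\geq3$ and $\ell\in\mathfrak g_d$. Since $\mathfrak g$ is generated in degree 1,
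$$\ell~=~\sum_i\bigl([u_i,y_i]+[x_i,v_i]\bigr)\qquad\text{with }u_i,v_i\in\mathfrak g_{d-1}~.$$
Replace $g_i$ by $g_i\exp(-z^{d-1}u_i)$ and $h_i$ by $h_i\exp(-z^{d-1}v_i)$. The product becomes $1$ modulo $z^{d+1}$. The process converges $z$-adically and does not alter the linear terms.\hfill$\square$

\medskip
Let $\pi$ be the fundamental group of the closed oriented surface of genus 2, with standard generators $a_1,b_1,a_2,b_2$. The lemma gives a morphism
$$\psi_0~:~\pi\to GL_1(B)~;~a_i\mapsto g_i~,~b_i\mapsto h_i~.$$
For each of the four generators define a further morphism $\pi\to GL_1(B)$, sending that generator to the inverse of its image under $\psi_0$ and the other three to 1. Let $\psi:\pi\to GL_5(B)$ be the direct sum of the five morphisms. By the Whitehead lemma its image consists of elementary matrices. Define
$$w_1~=~\psi_*[\pi]\in H_2(E(B))~=~K_2(B)~,$$
and let $w_j$ be the image of $w_1$ under the substitution $z\mapsto z^j$. As $\psi$ is trivial modulo $z$, these classes lie in $W_2(A)$.

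\begin{prop}\label{p:surface}
For a suitable orientation of the surface and every generic pair $\lambda$,
$$\Omega_\lambda(w_j)~\equiv~z^{2j}\,\omega(\lambda)\pmod{z^{2j+1}}~.$$
\end{prop}
\noindent{\it Proof.} By naturality it suffices to take $j=1$. The cocycle $c_\lambda$ is additive on direct sums, and the four auxiliary morphisms contribute nothing because they factor through $\ZZ$. Write $\psi_0(\gamma)=1+z\,e(\gamma)+\dots$, so that $e$ is a morphism from $\pi$ to the additive group of $A$, with $e(a_i)=x_i$ and $e(b_i)=y_i$. Then
$$c_\lambda(\psi_0\gamma,\psi_0\gamma')~\equiv~z^2\,\tr\bigl(\partial e(\gamma)\,\partial'e(\gamma')\bigr)\pmod{z^3}~.$$
The coefficient of $z^2$ is the cup product of the morphisms $\partial e,\partial'e:\pi\to M_n(K_n)$ for the trace pairing. Its value on the fundamental class is $\omega(\lambda)$.\hfill$\square$

\medskip
\noindent{\it Proof of the Main Theorem.} By Proposition \ref{p:generic} (iii) choose for each $n$ a generic pair $\lambda_n$ of size $n$ with $\omega(\lambda_n)\neq0$. By Proposition \ref{p:surface}
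$$\Omega_{\lambda_n}(w)~\equiv~m_j\,\omega(\lambda_n)\,z^{2j}\pmod{z^{2j+1}}~,$$
so the coefficient of $z^{2j}$ is nonzero for every $n$.

Let $c$ be the sum of a linear and a commutative class, in $K_2(B)$ or in $K_2(A((z)))$. By Propositions \ref{p:comm} and \ref{p:linear} its image in $K_2(L)$ is constant. So $\Omega_{\lambda_n}(c)\in K_n$ for large $n$, which proves (2).

For $c\in K_2(B)$ the reduction of $\Omega_{\lambda_n}(c)$ modulo $z^m$ is the trace of the induced linked pair on $A[z]/z^m$ over $K_n[z]/z^m$. It depends only on the image of $c$ in $K_2(A[z]/z^m)$. Taking $m=2j+1$ proves (1).\hfill$\square$

\section{On the image of the $K$-theory of endomorphisms}\label{s:end}

Let $R$ be any ring. For an object $(P,X)$ of $\End(R)$ the endomorphism $1-zX$ of $P\otimes_R\Sigma^{-1}R[z]$ is a natural automorphism. It induces morphisms
$$\chi~:~K_i(\End(R))\to K_{i+1}(\Sigma^{-1}R[z])$$
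whose composites with $z\mapsto0$ vanish; compare Grayson \cite{Gr}. For $i=0$ this is the characteristic polynomial. Reduction modulo the powers of $z$ gives the morphism $K_1(\End(R))\to\widehat W_2(R)$ of the Introduction.

For $R=A$ the image consists of images of linear classes. By part (1) of the Main Theorem no nontrivial integral combination of the classes $w_j$ lies in its closure. This is the first statement of the Corollary. The second statement follows from the next proposition, which shows that the failure of linearization is not caused by Nil groups or by a lack of invertible elements.

\begin{prop}
Let $D$ be the skew field of \ref{su:linear}. No nonzero multiple of the image of $w_1$ in $K_2(D[z]/z^3)$ comes from $K_2(\Sigma^{-1}D[z])$.
\end{prop}
\noindent{\it Proof.} The rings $\Sigma^{-1}D[z]$ and $D[z]/z^3$ are the direct limits of the corresponding rings formed from the subrings $D_n$. If the statement were false there would be $m\neq0$, $n_0$ and $c\in K_2(\Sigma^{-1}D_{n_0}[z])$ such that $c$ and $mw_1$ have the same image in $K_2(D_{n_0}[z]/z^3)$.

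Let $n\geq n_0$. A generic pair $\lambda$ of size $n$ restricts to a linked pair on $D_{n_0}$ over $K_n$. This extends to $D_{n_0}[[z]]$ over $K_n[[z]]$, and reduction modulo $z^3$ gives
$$\Omega_\lambda(c)~\equiv~m\,\omega(\lambda)\,z^2\pmod{z^3}~.$$
On the other hand the matrices of $\Sigma$ are invertible over $L_n$, by Proposition \ref{p:extend} (ii). We get a morphism $\Sigma^{-1}D_{n_0}[z]\to L_n$ with image in $D(z)$. The linked pairs on $\Sigma^{-1}D_{n_0}[z]$ induced from $L_n$ and from $D_{n_0}[[z]]$ agree on $D_{n_0}[z]$, so they coincide by the universal property of localization. By Proposition \ref{p:linear} we have $\Omega_\lambda(c)\in K_n$ for large $n$. This is a contradiction when $\omega(\lambda)\neq0$.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{Al} G.~Almkvist, \emph{The Grothendieck ring of the category of endomorphisms}, J. Algebra {\bf 28} (1974), 375--388.

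\bibitem{Bl} S.~Bloch, \emph{Algebraic $K$-theory and crystalline cohomology}, Publ. Math. IH\'ES {\bf 47} (1977), 187--268.

\bibitem{CMM} D.~Clausen, A.~Mathew, M.~Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. {\bf 34} (2021), 411--473.

\bibitem{Co} P.~M.~Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem{CS} A.~Connes, D.~Shlyakhtenko, \emph{$L^2$-homology for von Neumann algebras}, J. reine angew. Math. {\bf 586} (2005), 125--168.

\bibitem{DKNP} E.~Dotto, A.~Krause, T.~Nikolaus, I.~Patchkoria, \emph{Witt vectors with coefficients and characteristic polynomials over non-commutative rings}, Compositio Math. {\bf 158} (2022), 366--408.

\bibitem{Ga} O.~Gabber, \emph{$K$-theory of Henselian local rings and Henselian pairs}, Contemp. Math. {\bf 126} (1992), 59--70.

\bibitem{Go} W.~M.~Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. {\bf 54} (1984), 200--225.

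\bibitem{Gr} D.~R.~Grayson, \emph{The $K$-theory of endomorphisms}, J. Algebra {\bf 48} (1977), 439--446.

\bibitem{IIKM} V.~Ionin, S.~O.~Ivanov, A.~Kuzminskiy, R.~Mikhailov, \emph{Pronilpotent completions of groups and concordance theory}, arXiv:2612.34007.

\bibitem{Ke} F.~Keune, \emph{The relativization of $K_2$}, J. Algebra {\bf 54} (1978), 159--177.

\bibitem{Ma} G.~Massuyeau, \emph{Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant}, Bull. Soc. Math. France {\bf 140} (2012), 101--161.

\bibitem{Mc} J.~McCandless, \emph{On curves in $K$-theory and TR}, arXiv:2102.08281.

\bibitem{PR} A.~V.~Pajitnov, A.~A.~Ranicki, \emph{The Whitehead group of the Novikov ring}, $K$-Theory {\bf 21} (2000), 325--365.

\bibitem{Qu} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Mathematics {\bf 341} (1973), 85--147.

\bibitem{Re} U.~Rehmann, \emph{Zentrale Erweiterungen der speziellen linearen Gruppe eines Schiefk\"orpers}, J. reine angew. Math. {\bf 301} (1978), 77--104.

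\bibitem{Ro} L.~H.~Rowen, \emph{Polynomial identities in ring theory}, Academic Press, 1980.

\bibitem{Sh} D.~Sheiham, \emph{Whitehead groups of localizations and the endomorphism class group}, J. Algebra {\bf 270} (2003), 261--280.

\bibitem{We} C.~A.~Weibel, \emph{The $K$-book}, Graduate Studies in Mathematics {\bf 145}, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
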